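\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Asymptotically good towers in which every place ramifies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
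A tower of function fields over $\F_q$ is asymptotically good if the ratio of the number of rational places to the genus has a positive limit. The standard examples ramify at only finitely many places and have a completely split place. We show that neither property is necessary: for every $q$ there is a tower with limit $\gg \log q$ in which every place of every field ramifies. We also show that, in any tower whose genus grows linearly with the degree, almost all inertia groups obey a nilpotence constraint.
\end{abstract}

\section{Introduction}

Let $q=p^n$ be a prime power and let
\[
\cF : \quad F_0 \subset F_1 \subset F_2 \subset \cdots
\]
be a \textbf{tower} over $\F_q$. This means that each $F_i$ is a function field with full constant field $\F_q$, that the extensions are finite and separable, and that the genus $g(F_i)$ tends to infinity. Write $N(F_i)$ for the number of rational places of $F_i$. The limits
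\[
\nu(\cF) := \lim_{i} \frac{N(F_i)}{[F_i:F_0]}, \qquad
\gamma(\cF) := \lim_{i} \frac{g(F_i)-1}{[F_i:F_0]} \le \infty
\]
exist, since the first sequence is non-increasing and the second is non-decreasing. The tower is \textbf{asymptotically good} if its \textbf{limit}
\[
\lambda(\cF) := \lim_i \frac{N(F_i)}{g(F_i)} = \frac{\nu(\cF)}{\gamma(\cF)}
\]
is positive. Serre \cite{serre} proved that for every $q$ there is a tower with $\lambda(\cF) \gg \log q$.

Serre's class field towers, the modular towers \cite{ihara} and the recursive towers of \cite{gs} and \cite{bbgs} all have the following two properties:
\begin{equation} \label{finiteram}
\text{only finitely many places of $F_0$ ramify in $\cF$;}
\end{equation}
\begin{equation} \label{splitplace}
\text{some rational place of some $F_i$ splits completely in $\cF$.}
\end{equation}
Together with a bound on wild ramification, these form the usual criterion for a tower to be good \cite[Chapter 7]{stichtenoth}. When all the $F_i/F_0$ are Galois they are also necessary. The following condition is the strongest way for both to fail.

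\begin{definition}
A tower is \textbf{everywhere ramified} if, for each $i$, each place of $F_i$ ramifies in some $F_j$ with $j>i$.
\end{definition}

Stichtenoth asked whether $\gamma(\cF)<\infty$ implies \eqref{finiteram}, and whether $\nu(\cF)>0$ implies \eqref{splitplace}. Duursma, Poonen and Zieve \cite{dpz} answered both questions in the negative. They built one everywhere ramified tower with $\gamma<\infty$ and a different one with $\nu>0$. This leaves the case in which the two hypotheses hold together.

\begin{question} \label{goodquestion}
Must an asymptotically good tower satisfy \eqref{finiteram}? Must it satisfy \eqref{splitplace}? Can it be everywhere ramified?
\end{question}

We know of no earlier answer, for any $q$. For number fields, Hajir, Maire and Ramakrishna \cite{hmr} found extensions of bounded root discriminant with infinitely many completely split primes, and Jha and Thangadurai \cite[Theorem E]{jt} found one whose normal closure has unbounded root discriminant. These extensions still ramify at only finitely many primes. We answer Question \ref{goodquestion} as follows.

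\begin{theorem} \label{main}
There is an absolute constant $c>0$ such that, for every prime power $q$, there is an everywhere ramified tower $\cF$ over $\F_q$ with
\[
\lambda(\cF) \ge c \log q .
\]
\end{theorem}

A weak form of \eqref{finiteram} does survive. Recall that the Fitting subgroup of a finite group is its largest nilpotent normal subgroup.

\begin{theorem} \label{fitting}
Let $\cF$ be a tower with $\gamma(\cF)<\infty$, let $F_\infty$ be the union of the $F_i$, and let $k \ge 1$. There is a finite set $\Sigma_k$ of places of $F_0$ with the following property. If $M/F_0$ is a finite Galois extension contained in the Galois closure of $F_\infty/F_0$, and $[M \cap F_\infty : F_0] \le k$, then all inertia groups at places outside $\Sigma_k$ lie in the Fitting subgroup of $\Gal(M/F_0)$.
\end{theorem}

For instance, the subextensions of the Galois closure with a given non-abelian simple Galois group are all unramified outside one finite set. The proof applies equally to number fields; see \cite[Theorem I]{jt} for a related statement.

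To prove Theorem \ref{main} we start from a good Galois tower $L/K$ and adjoin infinitely many extensions of $L$, each with new ramification on a very small set of places. The difficulty is that each of them must also split nearly all the rational places. The Riemann--Roch theorem provides Artin--Schreier extensions which do this. They answer Question \ref{goodquestion} for all $q$, and give the bound $c\log q$ for even $q$. For large odd $q$ they increase the genus too much. There we construct an $L$ of limit $\gg \log q$ whose Galois group has a free relation module, and use this to prescribe the local behaviour of $2$-extensions of $L$.

\begin{remark}
For prime $q$, the order $\log q$ is, to our knowledge, the best known lower bound for any sequence of function fields of growing genus. For non-prime $q$ much larger limits are known \cite{ihara, bbgs}, and Theorem \ref{main} does not reach them.
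\end{remark}

\begin{notation}
All implied constants are absolute. Let $K$ be a function field over $\F_q$ and $Q$ a place of $K$. Fix inertia and decomposition groups $I_Q \subseteq D_Q$ in the absolute Galois group $G_K$. For a separable algebraic extension $E/K$ put
\[
\begin{split}
r_Q(E) &:= \operatorname{vol}\{ x \in G_K : xI_Qx^{-1} \text{ acts non-trivially on } E\}, \\
s_Q(E) &:= \operatorname{vol}\{ x \in G_K : xD_Qx^{-1} \text{ acts trivially on } E\},
\end{split}
\]
where $\operatorname{vol}$ is the Haar probability measure. If $L/K$ is Galois, the places of $L$ above $Q$ form a profinite set, to which we give the invariant measure of total mass $\deg Q$. We write $\mu$ for the resulting measure on the disjoint union of these sets. For a place $\fq$ of a finite subextension of $L/K$, we let $U(\fq)$ be the set of places of $L$ above $\fq$.
\end{notation}

As $E$ grows, $r_Q(E)$ increases and $s_Q(E)$ decreases. If $E/K$ is finite, then $[E:K]r_Q(E)$ is the sum of the local degrees of the ramified places above $Q$, and $[E:K]s_Q(E)$ is the number of places above $Q$ of local degree one.

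\section{Acknowledgments}

Several ideas used below are due to others. Introducing ramification high in a tower, where it costs little genus, comes from \cite{dpz}. Presentations of tame Galois groups of the kind used in Lemma \ref{tame} were discovered by Labute \cite{labute}, and by Labute and Min\'a\v{c} \cite{lm} for the prime $2$. Schmidt \cite{schmidt} showed that such presentations allow further ramification to be prescribed. Imposing deep Frobenius elements as relations is the method of \cite{hmr}, and Hamza and Maire \cite{hm} combined it with Anick's criterion. The words in Sublemma \ref{base} follow the Gilbert--Levenshtein construction of non-overlapping codes.

\section{Proof of Theorem \ref{main}}

We use two facts about class field towers. The first is due to Serre \cite{serre}. The second is the Golod--Shafarevich criterion in the form given by Schoof \cite{schoof}.

\begin{theorem} \label{cft}
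\emph{(a)} For every $q$, some function field over $\F_q$ has an infinite unramified Galois extension in which a rational place splits completely.

\emph{(b)} Let $q$ be even and let $T$ be a non-empty set of rational places of a function field $K$ over $\F_q$. Suppose that $T$ splits completely in an unramified extension of $K$ with group $(\Z/2\Z)^d$, where $d \ge 2+2\sqrt{|T|}$. Then $T$ splits completely in an infinite unramified Galois pro-$2$ extension of $K$.
\end{theorem}

Theorem \ref{main} will follow from the next, more precise, statement.

\begin{theorem} \label{precise}
\emph{(a)} Let $K$ be a function field of genus $g$ over $\F_q$, and let $L/K$ be an infinite unramified Galois extension in which a non-empty set $T$ of rational places splits completely. Put $n'=n$ if $\Gal(L/K)$ is a pro-$p$ group, and $n'=1$ otherwise. There is an everywhere ramified tower $\cF$ with $F_0=K$ and
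\[
\frac{1}{\lambda(\cF)} \le \frac{24g}{|T|} + \frac{4}{n'}.
\]

\emph{(b)} For all sufficiently large odd $q$ there is an everywhere ramified tower $\cF$ with $F_0=\F_q(X)$ and $\lambda(\cF) \gg \log q$.
\end{theorem}

Part (b) gives Theorem \ref{main} for large odd $q$. Suppose that $q=2^n$ is large. Put $r=\lfloor n/4 \rfloor$, choose distinct $a_1,\dots,a_r \in \F_q$, and set
\[
Y_i^2+Y_i = \frac{1}{X-a_i}, \quad E = \F_q(X,Y_1,\dots,Y_r), \quad K = \F_q(X, Y_1+\dots+Y_r).
\]
Then $K$ has genus $r-1$, and $E/K$ is unramified with group $(\Z/2\Z)^{r-1}$. By Weil's bound $N(E) \ge q - r2^r\sqrt{q} \ge q/2$, so at least $q/2^r \ge r^2$ rational places of $K$ split completely in $E$. Let $T$ consist of $\lfloor (r-3)^2/4 \rfloor$ of them. Theorems \ref{cft}(b) and \ref{precise}(a) give an everywhere ramified tower with $\lambda \gg n$. For each of the finitely many remaining $q$, Theorems \ref{cft}(a) and \ref{precise}(a) give one with $\lambda>0$. So it suffices to prove Theorem \ref{precise}. \\

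\noindent \emph{Proof of Theorem \ref{precise}.}
In both parts we work with an infinite Galois extension $L/K$ which is tame, is ramified at finitely many places, and has a completely split rational place. If $w$ is a place of $L$ unramified over $K$, and $F$ runs through the finite Galois subextensions of $L/K$, then
\begin{equation} \label{nonatomic}
\mu(U(w|_F)) = \frac{\deg (w|_F)}{[F:K]} \longrightarrow 0 .
\end{equation}
Otherwise the procyclic decomposition group of $w$ would be open. Then $L$ would be an infinite abelian extension of a function field, with finite conductor and a completely split place, contrary to class field theory.

We need three lemmas. The first reduces the problem to producing ramification on a dense set of places of $L$.

\begin{lemma} \label{dense}
Let $L_1,L_2,\dots$ be finite Galois extensions of $L$, with compositum $L^*$. Suppose that, for every $j$ and every non-empty open set $U$ of places of $L$, there are $w \in U$ and $i$ such that the places of $L_i$ above $w$ have ramification index at least $j$ over $K$. Then every place of every finite subextension of $L^*/K$ ramifies in $L^*$.
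\end{lemma}

The other two supply the fields $L_i$. We write $P_F$ for the pull-back to $F$ of a divisor $P$ of $K$, and we regard $T$ also as a divisor.

\begin{lemma} \label{wild}
In the situation of Theorem \ref{precise}(a), there is a place $P$ of $K$ of degree $d=10g+\lceil 2|T|/n' \rceil$ with the following property. For every finite Galois subextension $F$ of $L/K$, every place $\fq$ of $F$ and every $j \ge 1$, there is an extension $F'/F$ with group $(\Z/p\Z)^j$ which is totally ramified at $\fq$, is completely split at $T_F \setminus \{\fq\}$, and has conductor at most $2P_F+(2j+2)\fq$.
\end{lemma}

\begin{lemma} \label{tame}
Let $q$ be odd and large, and let $K=\F_q(X)$. There are a set $B$ of places of total degree $8$, a set $T$ of $\gg \log q$ rational places, and a Galois pro-$2$ extension $L/K$ with the following properties.
\begin{enumerate}
\item[(i)] $L/K$ is unramified outside $B$, has infinite inertia groups at every place of $B$, and is completely split at $T$.
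\item[(ii)] Let $w$ be a place of $L$ not above $B$, let $j \ge 1$ and let $\varepsilon>0$. There are a finite Galois $2$-extension $L'/L$ with ramification index $2^j$ at $w$, and an open set $V$ of places of $L$ with $\mu(V)<\varepsilon$, such that every place outside $V$ is unramified in $L'$ unless it lies above $B$, and is completely split in $L'$ if it lies above $T$.
\end{enumerate}
\end{lemma}

Assume the lemmas. The places of $L$ which are unramified over $K$ have a countable basis of non-empty open sets. List all pairs consisting of a basic open set and a positive integer as $(U_i,j_i)$, $i \ge 1$.

In case (a), use \eqref{nonatomic} to choose a place $\fq_i$ of a finite Galois subextension of $L/K$ with
\[
U(\fq_i) \subseteq U_i, \qquad (2j_i+2)\,\mu(U(\fq_i)) \le 2^{-i-1}.
\]
Let $F_i'$ be the field given by Lemma \ref{wild} for $\fq_i$ and $j_i$, and put $L_i=LF_i'$ and $V_i=U(\fq_i)$. In case (b), let $L_i$ and $V_i$ be given by Lemma \ref{tame}(ii) for some $w \in U_i$, with $j=j_i$ and $\varepsilon=2^{-i-1}$.

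In either case let $\cF$ be a chain of finite extensions of $F_0=K$ whose union is the compositum $L^*$ of the $L_i$. The hypothesis of Lemma \ref{dense} holds (above $B$ it holds by Lemma \ref{tame}(i)), so $\cF$ is everywhere ramified. A place of $L$ above $T$ which lies in no $V_i$ splits completely in $L^*$. Hence
\begin{equation} \label{nubound}
\frac{N(F_i)}{[F_i:K]} \ge \sum_{t \in T} s_t(L^*) \ge |T| - \frac12 \ge \frac{|T|}{2}.
\end{equation}
In particular each $F_i$ has constant field $\F_q$ and $g(F_i) \to \infty$, so $\cF$ is a tower.

It remains to bound the genus. In case (a), each $F_i$ lies in a field $E=FF_1'\cdots F_m'$, where $F$ is a large finite Galois subextension of $L/K$. The extension $E/F$ is abelian. Since $L/K$ is unramified, each character of $\Gal(E/F)$ has a conductor of degree at most $(2d+\frac12)[F:K]$. The conductor--discriminant formula and the Hurwitz formula give
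\[
\frac{2g(E)-2}{[E:K]} \le 2g-2+2d+\frac12 .
\]
We have $g \ge 1$, because $K$ has a non-trivial geometric unramified extension. Thus $\gamma(\cF) \le g+d \le 12g+2|T|/n'$, and (a) follows from \eqref{nubound}.

In case (b) all ramification is tame, so
\[
2\gamma(\cF) \le -2+\sum_Q r_Q(L^*)\deg Q \le -2+8+\frac12 .
\]
With \eqref{nubound} this gives $\lambda(\cF) \ge |T|/7 \gg \log q$.
\hfill $\Box$ \\

\noindent \emph{Proof of Lemma \ref{dense}.}
Let $v$ be a place of a finite subextension $E$ of $L^*/K$. The places of the separable closure above $v$ form a non-empty open set. Its image $U$ in the set of places of $L$ is open, since on each fibre restriction is a quotient map of homogeneous spaces under $G_K$. Apply the hypothesis to $U$ with $j>[E:K]$. We obtain a place of $L^*$ above $v$ whose ramification index over $K$ exceeds $[E:K]$. This place is ramified over $E$.
\hfill $\Box$ \\

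\noindent \emph{Proof of Lemma \ref{wild}.}
We first choose $P$ so that, for every $F$, the map
\begin{equation} \label{tracemap}
\cL(P_F) \longrightarrow \F_p^{T_F}, \qquad f \longmapsto \big(\Tr_{\F_q/\F_p} f(t)\big)_{t \in T_F}
\end{equation}
is surjective. Here $\cL$ denotes the Riemann--Roch space. Suppose that $z \in \F_p^{T_F}$ is orthogonal to the image. Since $\cL(P_F)$ is an $\F_q$-vector space, $\sum_t z_tf(t)=0$ for all $f \in \cL(P_F)$. By the duality between evaluation and residue codes \cite[Section 2.2]{stichtenoth}, $z$ is then the vector of residues of a differential in
\[
\Omega_F := \{ \omega : \dv \omega \ge P_F-T_F, \ \operatorname{res}_t \omega \in \F_p \text{ for all } t \in T_F \}.
\]
So it is enough to arrange that $\Omega_F=0$ for all $F$.

Since $d \ge 10g$ and $g \ge 1$, the field $K$ has at least
\[
\frac{q^d-(2+7g)q^{d/2}}{d} \ge \frac{q^d}{2d}
\]
places of degree $d$ \cite[Section 5.2]{stichtenoth}. If $n'=1$, any of them will do, because
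\[
\deg(P_F-T_F) > (2g-2)[F:K] = 2g(F)-2 .
\]
Now let $\Gal(L/K)$ be pro-$p$. At most $p^{|T|}q^g$ differentials of $K$ have divisor $\ge -T$ and residues in $\F_p$. Each non-zero one vanishes at no more than $(2g+|T|)/d$ places of degree $d$. As
\[
2(2g+|T|)\,p^{|T|}q^g \le q^{3g}p^{2|T|} < q^d,
\]
we can choose $P$ with $\Omega_K=0$. If $\Omega_F$ were non-zero, the $p$-group $\Gal(F/K)$ would fix a non-zero vector of this finite $\F_p$-vector space. That vector would be a differential of $K$, and it would lie in $\Omega_K$ because $F/K$ is unramified and split at $T$. Hence $\Omega_F=0$, and \eqref{tracemap} is surjective.

Let $m \ge 2$ be prime to $p$. Since $\deg P_F>2g(F)-2$, the Riemann--Roch theorem gives $f_m \in \cL(P_F+m\fq)$ with a pole of order exactly $m$ at $\fq$. Adding an element of $\cL(P_F)$ does not change this order. By \eqref{tracemap} we may therefore assume that $\Tr_{\F_q/\F_p} f_m(t)=0$ for all $t \in T_F \setminus \{\fq\}$. Let $F'$ be generated over $F$ by the roots of $Y^p-Y=f_m$ for the $j$ smallest such $m$. These $m$ are at most $2j+1$, which gives the bound on the conductor. Every non-trivial $\F_p$-linear combination of the $f_m$ has a pole of order prime to $p$ at $\fq$, so $F'/F$ has degree $p^j$ and is totally ramified there. The trace condition says that $T_F \setminus \{\fq\}$ splits completely.
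\hfill $\Box$ \\

\noindent \emph{Proof of Lemma \ref{tame}.}
We recall a criterion from group theory. Let $\Phi$ be the free pro-$2$ group on $x_1,\dots,x_d$, embedded in $\F_2\langle\langle X_1,\dots,X_d \rangle\rangle$ by $x_i \mapsto 1+X_i$. Fix an order on the letters $X_i$. The \emph{leading word} of $r \in \Phi \setminus \{1\}$ is the lexicographically largest of the shortest words occurring in $r-1$. It is unchanged when $r$ is conjugated. A family of words is \emph{non-overlapping} if no member is a subword of another, and no non-empty proper suffix of a member is a prefix of any member. The following combines the criterion of Anick \cite{anick} with the structure theorem for mild groups, in the form due to Forr\'e \cite{forre}; see also \cite{gaertner}.

\begin{theorem} \label{mild}
Suppose that $r_1,\dots,r_m \in \Phi$ have non-overlapping leading words of lengths $k_i \ge 2$. Let $R$ be their closed normal closure, let $G=\Phi/R$, and let $I$ be the augmentation ideal of $\F_2[[G]]$. Then $R/R^2[R,R]$ is a free $\F_2[[G]]$-module with basis $r_1,\dots,r_m$. The group $G$ has cohomological dimension at most $2$, so it is torsion-free, and
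\[
\sum_{k \ge 0} \dim (I^k/I^{k+1})\,z^k = \frac{1}{1-dz+z^{k_1}+\dots+z^{k_m}} .
\]
\end{theorem}

For a finite place $v$ of $K=\F_q(X)$, let $f_v$ be its monic irreducible polynomial and put $q_v=q^{\deg v}$. For a finite set $\Sigma$ of finite places, let $K_\Sigma$ be the maximal pro-$2$ extension of $K$ unramified outside $\Sigma \cup \{\infty\}$. Put $\Pi_\Sigma=\Gal(K_\Sigma/K)$, and let $\deg : \Pi_\Sigma \to \Z_2$ be given by the action on constants. In a decomposition group at each $v \in \Sigma$, choose a generator $\tau_v$ of inertia and a Frobenius element $\sigma_v$. Let $\varphi \in \Pi_\Sigma$ have odd degree. Then
\begin{equation} \label{koch}
\Pi_\Sigma = \big\langle\, \varphi,\ \tau_v \ (v \in \Sigma) \ \big|\ \rho_v := \sigma_v\tau_v\sigma_v^{-1}\tau_v^{-q_v} \ (v \in \Sigma) \,\big\rangle,
\end{equation}
where $\sigma_v$ stands for any lift to the free pro-$2$ group on the generators.

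This is Koch's presentation, and we recall why it holds. The ring $\mathcal{O}=\F_q[X][1/\prod_v f_v]$ is principal. So the maximal elementary abelian subextension of $K_\Sigma/K$ is generated by $\F_{q^2}$ and the $\sqrt{f_v}$, and the listed elements form a minimal generating set. For the same reason $H^2(\Pi_\Sigma,\F_2)$ embeds in $\Br(\mathcal{O})$. The latter embeds in $\bigoplus_{v \in \Sigma}\Br(K_v)$, because local invariants sum to zero. This injectivity implies that the local relations at $\Sigma$ suffice \cite[Chapters 6 and 11]{koch}.

\begin{sublemma} \label{base}
For large odd $q$, one can choose a set $S$ of five finite places of total degree $7$, a presentation \eqref{koch} of $\Pi_S$, a set $T$ of $\gg \log q$ rational places outside $S \cup \{\infty\}$, and lifts $\sigma_t$ of Frobenius elements at the places $t \in T$, with the following property. The elements $\ol{\rho}_s$ $(s \in S)$ and $\ol{\sigma}_t$ $(t \in T)$ obtained by setting $\varphi=1$ have non-overlapping leading words of length at least $2$ in the free pro-$2$ group $\Phi$ on the $\tau_s$.
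\end{sublemma}

\noindent \emph{Proof of Sublemma \ref{base}.}
By Weil's bound, for large $q$ we can find distinct places $a,b$ of degree $2$ such that $f_a$ is a square modulo $f_b$, and then distinct $u_1,u_2,u_3 \in \F_q$ such that
\[
f_a(u_2),\ f_a(u_3),\ f_b(u_1) \text{ are squares}, \qquad f_a(u_1),\ f_b(u_2) \text{ are non-squares}.
\]
Put $S=\{a,b,u_1,u_2,u_3\}$. Choose $\varphi$ of odd degree so that it changes the signs of $\sqrt{f_a}$ and $\sqrt{f_b}$ and fixes each $\sqrt{f_{u_i}}$. We use $s \in S$ also as the name of the letter $\tau_s-1$, and we order the letters by $a>b>u_1>u_2>u_3$.

For $s' \ne s$, let $m(s,s') \in \F_2$ be the exponent of $\tau_{s'}$ in $\sigma_s$ modulo the Frattini subgroup. Let $l(s,s')$ be $0$ if $f_{s'}$ is a square modulo $f_s$, and $1$ otherwise. Comparing actions on square roots gives
\[
m(s,s') = \begin{cases} l(s,s')+\deg s & \text{if } s' \in \{a,b\}, \\ l(s,s') & \text{otherwise.} \end{cases}
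\]
By quadratic reciprocity, $l(s,s')=l(s',s)$ when one of the two places is $a$ or $b$. Hence
\[
\begin{split}
&m(a,b)=m(b,a)=m(b,u_1)=m(u_1,a)=0, \\
&m(a,u_1)=m(b,u_2)=m(u_1,b)=m(u_2,a)=m(u_3,a)=1 .
\end{split}
\]
Modulo words of length at least $3$ we have
\[
\ol{\rho}_s-1 \equiv \frac{q_s-1}{2}\,s^2+\sum_{s' \ne s} m(s,s')(ss'+s's),
\]
and the first term vanishes for $s=a,b$. So the leading words of the $\ol{\rho}_s$, for $s=a,b,u_1,u_2,u_3$ in turn, are
\begin{equation} \label{fivewords}
au_1, \quad bu_2, \quad bu_1, \quad au_2, \quad au_3 .
\end{equation}
They are non-overlapping, since each begins with $a$ or $b$ and ends with some $u_i$.

Let $G_0$ be the quotient of $\Pi_S$ by the normal closure of $\varphi$. It is presented by the $\ol{\rho}_s$. Let $G_0(k)$ be its Zassenhaus filtration, and write $[G_0(k):G_0(k+1)]=2^{e_k}$. By Theorem \ref{mild} and Jennings' formula,
\begin{equation} \label{hilbert}
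\prod_{k \ge 1}(1+z^k)^{e_k} = \frac{1}{1-5z+5z^2} = \frac{1}{(1-\alpha z)(1-\beta z)}, \qquad \alpha,\beta=\frac{5 \pm \sqrt5}{2}.
\end{equation}
The coefficient of $z^m$ in this series lies between $\alpha^m$ and $2\alpha^m$, so $e_m \le 2\alpha^m$. Taking logarithms in \eqref{hilbert} gives $ke_k \le \alpha^k+\beta^k+\sum_{m \le k/2}me_m \ll \alpha^k$. Thus the group $\Gamma_k=G_0/G_0(k+1)$ satisfies
\begin{equation} \label{gammasize}
\log|\Gamma_k| \ll \alpha^k/k .
\end{equation}
Its order is independent of $q$ and tends to infinity with $k$. Let $k$ be the largest integer with $200|\Gamma_k|^2 \le q$. Then $k$ is large, and \eqref{gammasize} for $k+1$ gives $\alpha^k/k \gg \log q$.

We next find $\gg \alpha^k/k$ further words. Call a word \emph{reduced} if it contains none of the words \eqref{fivewords}. As these are non-overlapping, reduced words are counted by the series \eqref{hilbert}. Let $h$ be the least integer with $\alpha^h \ge 8k$, and put $m=k-h-4$. Let $\mathcal{Y}$ be the set of words
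\[
y=a^h\,b\,u_3\,y'\,b\,u_3,
\]
where $y'$ is reduced of length $m$ and does not contain $a^h$. At most $4m\alpha^{m-h} \le \alpha^m/2$ reduced words of length $m$ contain $a^h$. Therefore
\[
|\mathcal{Y}| \ge \alpha^m/2 \gg \alpha^k/k \gg \log q .
\]
Each $y \in \mathcal{Y}$ is reduced of length $k$, ends with $u_3$, and contains $a^h$ only as a prefix. It follows that $\mathcal{Y}$ together with \eqref{fivewords} is non-overlapping. It also follows that $y$ is larger than all its non-trivial cyclic shifts. By \cite{cfl}, such a word is the leading word of an iterated commutator $c_y \in \Phi$ of weight $k$.

Finally we realize the $c_y$ by Frobenius elements. The extension of $K$ with group $\Gamma_k$ has constant field $\F_q$, since $\varphi$ has odd degree. It is tame and unramified outside $S \cup \{\infty\}$, so its curve has genus at most $3|\Gamma_k|+1$. By Weil's bound, the twist of this curve by any element of $\Gamma_k$ has at least
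\[
q+1-(6|\Gamma_k|+2)\sqrt{q} > 4|\Gamma_k|
\]
rational points. At most $4|\Gamma_k|$ of them lie above $u_1,u_2,u_3,\infty$. So every element of $\Gamma_k$ is a Frobenius element at a rational place outside $S \cup \{\infty\}$.

For $y \in \mathcal{Y}$ choose such a place $t(y)$ for the image of $c_y$. A lift $\sigma_{t(y)}$ may be multiplied by any element of the normal closure of the $\rho_s$. So we can arrange that $\ol{\sigma}_{t(y)} \equiv c_y$ modulo the Zassenhaus subgroup $\Phi(k+1)$, and then $\ol{\sigma}_{t(y)}$ has leading word $y$. The places $t(y)$ are distinct. Indeed, if two coincided, the two corresponding relators would be conjugate modulo the $\ol{\rho}_s$, contradicting the freeness in Theorem \ref{mild}. We take $T=\{t(y) : y \in \mathcal{Y}\}$.
\hfill $\Box$ \\

Let $R \subseteq \Phi$ be the closed normal closure of the $\ol{\rho}_s$ and the $\ol{\sigma}_t$, and put $G=\Phi/R$. This is a quotient of $\Pi_S$. Let $L \subseteq K_S$ be the corresponding field, and put $B=S \cup \{\infty\}$. The places of $T$ split completely in $L$. The Frattini quotient of $G$ has the $\tau_s$ as a basis, and a generator of inertia at $\infty$ maps to $\tau_{u_1}\tau_{u_2}\tau_{u_3}$ in it. Since $G$ is torsion-free, the inertia groups at $B$ are infinite. This proves (i).

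Let $M_0$ be the module of locally constant functions $G \to \F_2$. Call a discrete $\Pi_S$-module \emph{admissible} if it has a finite filtration whose quotients are isomorphic to $M_0$.

\begin{sublemma} \label{cocycles}
Let $M$ be admissible.
\begin{enumerate}
\item[(a)] A continuous cocycle $\Pi_S \to M$ can be given arbitrary values at the elements $\sigma_t$, $t \in T$.
\item[(b)] Let $Q \notin B$ and $\Sigma=S \cup \{Q\}$. Let $\tau$ and $\sigma$ be a generator of inertia and a Frobenius element in any decomposition group at $Q$ in $\Pi_\Sigma$. Lift the $\sigma_t$ with $t \ne Q$ to Frobenius elements of $\Pi_\Sigma$, and put $\sigma_Q=\sigma$. If $f \in M$ satisfies $\sigma f=q_Qf$, there is a continuous cocycle $c : \Pi_\Sigma \to M$ with $c(\tau)=f$ and $c(\sigma_t)=0$ for all $t \in T$.
\end{enumerate}
\end{sublemma}

\noindent \emph{Proof of Sublemma \ref{cocycles}.}
A cocycle from a free pro-$2$ group to $M$ can be given arbitrary values on the generators. It descends to the group \eqref{koch} exactly when it vanishes on the relators. Consider cocycles on the free group on $\varphi$ and the $\tau_s$ which satisfy $c(\varphi)=0$. They define an additive map
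\[
J_M : M^S \longrightarrow M^S \times M^T, \qquad (c(\tau_s))_s \longmapsto \big((c(\rho_s))_s,\ (c(\sigma_t))_t\big),
\]
which is functorial in $M$.

We claim that $J_M$ is surjective. For $M=M_0$, the cocycles in question are the cocycles on $\Phi$. Since $M_0$ is coinduced, $H^2(G,M_0)=0$, so restriction maps these cocycles onto $\Hom_G(R,M_0)$. By Theorem \ref{mild}, evaluation at the relators identifies this group with $M_0^S \times M_0^T$. The claim for admissible $M$ follows by induction on the length of the filtration. This gives (a).

For (b), note that the kernel of $\Pi_\Sigma \to \Pi_S$ is the normal closure of $\tau$. We can therefore choose the presentation \eqref{koch} of $\Pi_\Sigma$, and the lifts of the $\sigma_t$ to the free group, so that setting $\tau=1$ recovers the earlier $\rho_s$ and $\sigma_t$. If $Q \in T$, this may require replacing the earlier $\sigma_Q$ by a conjugate, which changes neither $G$ nor the leading word. Consider cocycles on the free group with $c(\varphi)=0$ and $c(\tau)=f$. As $\tau$ acts trivially on $M$, each of them satisfies
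\[
c(\rho_Q)=\sigma f-q_Qf=0 .
\]
The values $c(\rho_s)$ and $c(\sigma_t)$ depend on $(c(\tau_s))_s$ through an affine map whose linear part is $J_M$. So they can all be made zero.
\hfill $\Box$ \\

We now prove (ii). Let $w$ lie above $Q \notin B$. Put $\Sigma=S \cup \{Q\}$, $H=\Gal(K_\Sigma/L)$ and $A=\Z/2^j\Z$. Let $D \subseteq \Pi_\Sigma$ be the decomposition group of a place above $w$, and choose $\tau,\sigma \in D$ as in Sublemma \ref{cocycles}(b). From now on we reduce $\deg$ modulo $2^j$. The power $q^e \in A^\times$ is well defined for $e \in A$, because $q$ is odd.

Let $\chi : H \to A$ be a character which factors through $\Gal(K_S/L)$. Let $H$ act on $A$ through $q^\chi$, and form the coinduced module
\[
M_\chi = \{ f : \Pi_\Sigma \to A \text{ locally constant} : f(hx)=q^{\chi(h)}f(x) \text{ for } h \in H \},
\]
on which $\Pi_\Sigma$ acts by right translation. The action factors through $\Pi_S$, and the filtration by the $2^iM_\chi$ shows that $M_\chi$ is admissible. A cocycle $c : \Pi_\Sigma \to M_\chi$ gives a cocycle $\kappa : H \to A$ by $\kappa(h)=c(h)(1)$. Evaluating the identity $c(xhx^{-1})=xc(h)+(1-xhx^{-1})c(x)$ at $1$, we find that
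\begin{equation} \label{shapiro}
\kappa(xhx^{-1})=c(h)(x) \qquad \text{if } h \in H,\ x \in \Pi_\Sigma \text{ and } \chi(xhx^{-1})=0 .
\end{equation}

The first step is to choose $\chi$ so that it agrees with $\deg$ at $w$ but is trivial at most places above $T$. Since $G$ is infinite, we can partition the places of $L$ above $T$ into compact open sets $W_1,\dots,W_m$ of measure less than $\varepsilon/2$. Apply Sublemma \ref{cocycles}(a) and \eqref{shapiro} with the trivial character. For each $i$ we obtain a character $\chi_i : H \to A$, factoring through $\Gal(K_S/L)$, whose value on the Frobenius at a place above $T$ is $1$ on $W_i$ and $0$ elsewhere. The character
\[
\chi_0 := \deg - \chi_1-\dots-\chi_m
\]
vanishes on all these Frobenius elements; put $W_0=\emptyset$. The group $D \cap H$ is procyclic modulo inertia; let $\delta$ represent a generator. The ideals of $A$ are totally ordered, so $\deg\delta=\sum_{i=0}^m\chi_i(\delta)$ equals $e\chi_i(\delta)$ for some $i$ and some $e \in A$. Put $\chi=e\chi_i$ and $W=W_i$. Then $\chi=\deg$ on $D \cap H$.

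By compactness and \eqref{nonatomic}, we can choose a finite Galois subextension $F$ of $L/K$ so large that the following hold. The character $\chi$ extends to $H_F=\Gal(K_\Sigma/F)$; the extension agrees with $\deg$ on $D \cap H_F$; and $\fq=w|_F$ satisfies $\mu(U(\fq))<\varepsilon/2$. Define $f \in M_\chi$ by
\[
f(hx)=q^{\chi(h)+\deg x} \quad (h \in H_F,\ x \in D), \qquad f=0 \text{ outside } H_FD .
\]
This is well defined because $\chi=\deg$ on $D \cap H_F$, and it satisfies $\sigma f=q_Qf$. Take the cocycle $c$ of Sublemma \ref{cocycles}(b) and the associated $\kappa$. Let $L'/L$ be the finite Galois $2$-extension cut out by the homomorphism
\[
\theta : H \longrightarrow A \rtimes A, \qquad h \longmapsto (\kappa(h),\chi(h)),
\]
where an element $e$ of the second factor acts on the first by $q^e$.

By \eqref{shapiro}, $\theta(x\tau x^{-1})=(f(x),0)$. This element has order $2^j$ if $x \in H_FD$, that is, if $xw \in U(\fq)$, and it is trivial otherwise. So $L'/L$ has ramification index $2^j$ on $U(\fq)$ and is unramified at every other place not above $B$. Now consider a place above $t \in T$ which lies outside $W \cup U(\fq)$. It has a Frobenius element of the form $x\sigma_tx^{-1}$, on which $\chi$ vanishes. By \eqref{shapiro}, $\kappa(x\sigma_tx^{-1})=c(\sigma_t)(x)=0$. So this place splits completely in $L'$, and (ii) holds with $V=W \cup U(\fq)$.
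\hfill $\Box$

\section{Proof of Theorem \ref{fitting}}

Take $K=F_0$. A place with ramification index $e>1$ has different exponent at least $e/2$. The Hurwitz formula therefore gives
\[
\sum_Q r_Q(F_i)\deg Q \le 4\big(\gamma(\cF)-g(F_0)+1\big)
\]
for all $i$. Since $r_Q(F_i)$ increases with $i$, the set
\[
\Sigma_k := \{ Q : r_Q(F_i) \ge 1/(3k) \text{ for some } i \}
\]
is finite.

Let $M$ be as in the theorem, and choose $i$ so that $M$ lies in the Galois closure $\widetilde{F}_i$ of $F_i/F_0$. The group $G=\Gal(\widetilde{F}_i/F_0)$ acts faithfully and transitively on the set $\mathcal{E}$ of $F_0$-embeddings of $F_i$. The orbits of the normal subgroup $H=\Gal(\widetilde{F}_i/M)$ all have the same size, and there are $[M \cap F_i:F_0] \le k$ of them. Let $\tau \in G$ lie in an inertia group at a place $Q \notin \Sigma_k$. Then the set $\supp\tau$ of points moved by $\tau$ has fewer than $|\mathcal{E}|/(3k)$ elements, so it contains less than a third of each $H$-orbit.

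Let $x \in G \setminus \{1\}$. Averaging over $h \in H$, we find a conjugate $\tau'=h\tau h^{-1}$ with
\[
|\supp x \cap \supp\tau'| < \tfrac13\,|\supp x| .
\]
Every point moved by $[x,\tau']=x\tau'x^{-1}\tau'^{-1}$ lies in this intersection, or in its image under $x$ or under $\tau'$; this classical observation goes back to Bochert. Hence
\[
|\supp\,[x,\tau']| < |\supp x| .
\]
Repeating the step, we reach the identity. All the conjugates $\tau'$ used have the same image $\ol{\tau}$ in $G/H=\Gal(M/F_0)$. So for every $\ol{x} \in G/H$, some iterated commutator $[\cdots[[\ol{x},\ol{\tau}],\ol{\tau}],\dots,\ol{\tau}]$ is trivial. By a theorem of Baer \cite{baer}, an element $\ol{\tau}$ of a finite group with this property lies in the Fitting subgroup.
\hfill $\Box$ \\

The union of each tower constructed above contains a good tower satisfying \eqref{finiteram} and \eqref{splitplace}, namely one exhausting $L$. Also, the lower bound in Theorem \ref{main} is far below the Drinfeld--Vl\u{a}du\c{t} bound $\sqrt{q}-1$. Our method does not decide the following refinement of Question \ref{goodquestion}.

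\begin{question}
Does the union of every asymptotically good tower contain a tower satisfying \eqref{finiteram}? If $q$ is a square, must a tower with limit $\sqrt{q}-1$ satisfy \eqref{finiteram}?
\end{question}

\end{document}
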